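# The commutant of a restricted Specht module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathas proved that the restriction of a Specht module $S^\lambda$ of a cyclotomic Hecke algebra has a Specht filtration. We determine the endomorphism algebra of the restricted module, its indecomposable summands, and the Specht factors of each summand. In a sharp range of $k$, and under a separation condition on the parameters, $\operatorname{End}_{H_{n-k}}(S^\lambda)$ is itself a cyclotomic Hecke algebra. Its parameters are the residues of the removable nodes of $\lambda$. One-step restriction and all divided powers of $i$-restriction are covered for every $\lambda$. We also prove the analogous results for induction and for Weyl modules, in every level and characteristic.

## 1. Introduction

### 1.1 Notation

Let $R$ be an integral domain, $q\in R^\times$ and $\mathbf Q=(Q_1,\dots,Q_\ell)\in R^\ell$. The algebra $\hat H_n$ is generated by $T_1,\dots,T_{n-1}$ and commuting elements $L_1,\dots,L_n$, subject to the braid relations and
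$$(T_r-q)(T_r+1)=0,\qquad qL_{r+1}=T_rL_rT_r+T_r,\qquad T_rL_s=L_sT_r\quad(s\ne r,r+1).$$
The cyclotomic Hecke algebra is $H_n=H_n(\mathbf Q)=\hat H_n/\big(\prod_l(L_1-Q_l)\big)$. Up to rescaling this is the presentation in [M1], with $q=\xi^2$. It includes the degenerate case $q=1$. These algebras have an anti-involution $*$ fixing the generators, and we identify them with their opposites.

For $i\in R$ and $d\in\mathbb Z$ put $i\langle d\rangle=q^di+[d]$, where $[d]$ is the Laurent polynomial $(q^d-1)/(q-1)$. The node $(r,c,l)$, in row $r$ and column $c$ of component $l$, has residue $Q_l\langle c-r\rangle$. We write $S^\lambda$ for the right Specht module of an $\ell$-partition $\lambda$ of $n$.

**We assume throughout that each $1+(q-1)Q_l$ is a unit.** This is automatic when $q=1$. Otherwise it is the usual invertibility of the Ariki–Koike parameters. Some statements also use the condition
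$$q\neq-1\quad\text{and}\quad Q_1,\dots,Q_\ell\text{ are pairwise distinct.}\tag{S}$$
For symmetric groups, (S) says that the characteristic is not $2$.

### 1.2 Previous results

Mathas [M1], completing an argument of Ariki–Mathas, proved that $S^\lambda|_{H_{n-1}}$ has a filtration with factors $S^{\lambda-A}$, where $A$ runs over the removable nodes of $\lambda$. There are versions for graded modules [BKW, M1], types $A$ and $C$ [EvM], induction [M2], restriction by several steps [Mu], Weyl modules [Wa], and cyclotomic web categories [SW2]. These results identify the factors of a filtration. They do not determine the endomorphisms or the indecomposable summands of the filtered module.

The strongest results I know on that question are due to Ellers and Murray. They treat one-step branching for symmetric groups in characteristic different from $2$. The nonzero block components of a restricted or induced Specht module are then indecomposable [EM1], and the endomorphism ring of the restriction is a product of truncated polynomial rings [EM2].

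The model for our answer is the higher level Schur–Weyl duality of Brundan and Kleshchev [BK1]. There, cyclotomic Hecke algebras arise from tensoring a projective parabolic Verma module with powers of the natural module, over $\mathbb C$. Our modules are usually not projective, and the characteristic is arbitrary.

### 1.3 New results

For a removable node $A=(r,c,l)$ of $\lambda$, put $h_A=\lambda^{(l)}_r-\lambda^{(l)}_{r+1}$, and let $v_A$ be the number of parts of $\lambda^{(l)}$ equal to $c$. These are the lengths of the horizontal and vertical edges of the corner at $A$. Define
$$B_k^-=H_k\big((\operatorname{res}A)_{A\text{ removable}}\big),\qquad B_k^+=H_k\big((\operatorname{res}A)_{A\text{ addable}}\big).$$
The defining relations show that
$$T_r\mapsto -qT_{n-r}^{-1},\qquad L_r\mapsto L_{n+1-r}\tag{1}$$
gives a homomorphism $\hat H_k\to H_n$ whose image commutes with $H_{n-k}$. The element $L_n$ acts on the factor $S^{\lambda-A}$ of Mathas's filtration by $\operatorname{res}A$. Hence (1) defines an action of $B^-_k$ on $S^\lambda$.

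**Theorem A.** *Let $1\le k\le n$.*

1. *$B_k^-$ acts faithfully on $S^\lambda$ if and only if $h_A,v_A\ge k$ for every removable node $A$.*
2. *In that case, if* (S) *holds, the action gives an isomorphism $B_k^-\cong\operatorname{End}_{H_{n-k}}(S^\lambda)$.*

For $k=1$ there is no condition on $\lambda$. Thus, under (S),
$$\operatorname{End}_{H_{n-1}}(S^\lambda)\cong R[x]\Big/\Big(\prod_A(x-\operatorname{res}A)\Big).$$

Over a field $\Bbbk$ we prove more. Let $I=\{Q_l\langle d\rangle\}\subseteq\Bbbk$, regarded as a quiver with arrows $i\to i\langle1\rangle$. Our standing assumption says that it has no loops. Let $\alpha_i$ $(i\in I)$ be the simple roots. The *content* of a set of nodes is the sum of their $\alpha_{\operatorname{res}}$.

Write $E=\bigoplus E_i$ and $F=\bigoplus F_i$ for restriction and induction, decomposed by residue. For $\beta\in\bigoplus\mathbb N\alpha_i$ of height $k$, let $E_\beta$ be the sum of all $E_{i_k}\cdots E_{i_1}$ with $\sum\alpha_{i_j}=\beta$. Define $F_\beta$ similarly, and let $B^\pm_\beta$ be the direct factor of $B_k^\pm$ of content $\beta$.

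For a removable node $A$ of residue $i$, put
$$\eta_A=\sum_{d=-h_A}^{0}\alpha_{i\langle d\rangle},\qquad \zeta_A=\sum_{d=0}^{v_A}\alpha_{i\langle d\rangle}.$$
Call $\beta$ **$\lambda$-small** if $\beta\not\ge\eta_A$ and $\beta\not\ge\zeta_A$ for all removable $A$, where $\ge$ is the coefficientwise order. There are two main examples.

- If all $h_A,v_A\ge k$, then every $\beta$ of height $k$ is $\lambda$-small.
- If the support of $\beta$ contains no two adjacent vertices, for instance if $\beta=k\alpha_i$, then $\beta$ is $\lambda$-small for every $\lambda$.

Let $\Delta(\lambda)$ be the Weyl module of the cyclotomic Schur algebra. The functors $E_i,F_i$ lift to Schur algebra modules (§3).

**Theorem B.** *Let $\beta$ be $\lambda$-small.*

1. *The natural actions give isomorphisms*
$$B_\beta^-\cong\operatorname{End}(E_\beta\Delta(\lambda)),\qquad B_\beta^+\cong\operatorname{End}(F_\beta\Delta(\lambda)).$$
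*Neither module has self-extensions in any positive degree.*
2. *The maps $B^-_\beta\to\operatorname{End}(E_\beta S^\lambda)$ and $B^+_\beta\to\operatorname{End}(F_\beta S^\lambda)$ are injective. They are bijective if* (S) *holds.*

Let $\sigma$ be a multipartition of content $\beta$ for $B^-_k$. Define $\lambda-\sigma$ by deleting $(r+1-y,c+1-x,l)$ for each node $(x,y)$ in the component of $\sigma$ indexed by $(r,c,l)$. For $B_k^+$, define $\lambda+\sigma$ by adding $(r-1+x,c-1+y,l)$ instead.

**Corollary C (refined branching rule).** *Let $\beta$ be $\lambda$-small. Then*
$$E_\beta S^\lambda\cong\bigoplus_D Y_D^{\oplus\dim D},$$
*where $D$ runs over the simple $B_\beta^-$-modules. The module $Y_D$ has a Specht filtration whose factors are the $S^{\lambda-\sigma}$, each occurring $[S^\sigma:D]$ times. If* (S) *holds, the $Y_D$ are indecomposable and pairwise non-isomorphic. The same statements hold with $F_\beta$, $B^+_\beta$ and $\lambda+\sigma$.*

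**Corollary D.** *Assume* (S). *If $\lambda$ has $m$ removable $i$-nodes and $0\le k\le m$, then the divided power $E_i^{(k)}S^\lambda$ is indecomposable, and*
$$\operatorname{End}\big(E_i^{(k)}S^\lambda\big)\cong H^*(\mathrm{Gr}(k,m);\Bbbk).$$
*The same holds for $F_i^{(k)}$ and addable nodes.*

To my knowledge Theorems A and B are new for general $k$, even for symmetric groups. A partition can have arbitrarily long edges and any prescribed residues modulo $p$ at its removable nodes. So for odd $p$, *every degenerate cyclotomic Hecke algebra over $\mathbb F_p$ is the endomorphism algebra of a restricted Specht module of a symmetric group*. All its decomposition numbers then occur as branching multiplicities in Corollary C.

The proof is an induction on the corners of $\lambda$. A categorical Kac–Moody action lets us exchange the statements for $E$ and $F$. We make this exchange twice for each corner: once for the Schur algebra, and once in a limit category in which the first row is repeated infinitely often.

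## 2. Results used

**Specht modules** [DJM, AMR, M1]. Our multicompositions have positive parts, and their components may be empty. For such a $\mu$, put $b_l(\mu)=\sum_{m<l}|\mu^{(m)}|$ and
$$x_\mu=\sum_{w\in\mathfrak S_\mu}T_w,\qquad u_\mu=\prod_{l=2}^{\ell}\prod_{j=1}^{b_l(\mu)}(L_j-Q_l),\qquad m_\mu=x_\mu u_\mu=u_\mu x_\mu .$$
Note that $m_\mu$ does not involve $Q_1$.

The elements $m_{\mathfrak{st}}=T_{d(\mathfrak s)}^*m_\lambda T_{d(\mathfrak t)}$, indexed by pairs of standard tableaux of the same shape, form a cellular basis of $H_n$. The cell module $S^\lambda$ has basis $\{m_{\mathfrak t}\}$. Modulo more dominant tableaux, $L_j$ acts on $m_{\mathfrak t}$ by the residue of $j$ in $\mathfrak t$.

All of this is obtained by base change from $\mathcal Z=\mathbb Z[q^{\pm1},Q_1,\dots,Q_\ell]$. Over $K=\operatorname{Frac}\mathcal Z$ the algebra is split semisimple, and its simple modules $S^\lambda_K$ have the usual seminormal form.

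We use [M1, Theorem 4.1] in the explicit form given in its proof. List the removable nodes $A_1,A_2,\dots$ from bottom to top, and let $S_r$ be the span of the $m_{\mathfrak t}$ with $n$ in one of $A_1,\dots,A_r$. Then $S_r$ is an $H_{n-1}$-submodule, and deleting $n$ gives
$$S_r/S_{r-1}\cong S^{\lambda-A_r},\qquad m_{\mathfrak t}\mapsto m_{\mathfrak t\downarrow}.\tag{2}$$
The central element $L_1+\dots+L_n$ acts on a Specht module by the sum of its residues. So $L_n$ acts on (2) by $\operatorname{res}A_r$.

From now until the proof of Theorem A we work over a field $\Bbbk$.

**Schur algebras** ([DJM]; for $q=1$ see [M2, §2] and [SW1, Proposition 4.3]). Let $M^\mu=m_\mu H_n$ and $\mathcal S_n=\operatorname{End}_{H_n}(\bigoplus_\mu M^\mu)$. A semistandard tableau $S$ used as a subscript denotes the sum over the standard tableaux which collapse to $S$. Entries of $S$ coming from $\mu^{(l)}$ lie in components $\le l$.

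The module $M^\mu$ has basis $\{m_{S\mathfrak t}\}$, with $S$ of type $\mu$. Evaluation at $m_\nu$ identifies
$$1_\mu\mathcal S_n1_\nu=\operatorname{Hom}(M^\nu,M^\mu)\quad\text{with}\quad m_\mu H_n\cap H_nm_\nu .$$
This space has basis $\{m_{ST}\}$, and the product is
$$x\circ(m_\nu h)=xh.\tag{3}$$

With this basis $\mathcal S_n$ is cellular and quasi-hereditary for the dominance order. Put $\mathcal C=\mathcal C(\mathbf Q)=\bigoplus_n\text{mod-}\mathcal S_n$. We view its objects as contravariant functors on the $M^\mu$. The Weyl module $\Delta(\lambda)$ is the image of $\operatorname{Hom}(-,M^\lambda)\to\operatorname{Hom}(-,S^\lambda)$. Thus $\Delta(\lambda)1_\mu\subseteq S^\lambda$ has basis $\{m_S\}$, with $S$ of type $\mu$. The Schur functor $\Omega X=X(H_n)$ is exact and sends $\Delta(\lambda)$ to $S^\lambda$.

**Highest weight categories** [Do, Appendix]. Write $L(\lambda)$ for the head and $\nabla(\lambda)$ for the dual of $\Delta(\lambda)$.

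- **(H1)** $X$ has a $\Delta$-filtration if and only if $\operatorname{Ext}^1(X,\nabla(\mu))=0$ for all $\mu$. Then $(X:\Delta(\mu))=\dim\operatorname{Hom}(X,\nabla(\mu))$, and all higher Ext groups into $\nabla(\mu)$ vanish. Since $\Delta(\mu)$ and $\nabla(\mu)$ have the same composition factors,
$$\sum_p(-1)^p\dim\operatorname{Ext}^p(X,X)=\sum_\mu(X:\Delta(\mu))^2.$$
- **(H2)** The Serre subcategory defined by a downward closed set of labels is a highest weight category, with the same standard objects and Ext groups. The largest quotient of a $\Delta$-filtered module lying in it is $\Delta$-filtered, with the factors outside the set omitted.
- **(H3)** Suppose $\epsilon$ is an idempotent and $\{\mu:L(\mu)\epsilon\ne0\}$ is upward closed. If $X$ is filtered by standard modules with labels in this set, then $\operatorname{Ext}^p(X,Z)\to\operatorname{Ext}^p(X\epsilon,Z\epsilon)$ is bijective for all $Z$ and all $p\ge0$.

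**Categorical actions.** Let $\mathcal R_\gamma$ denote the KLR algebras of the quiver $I$. A categorical action on an additive $\Bbbk$-linear category $\mathcal V=\bigoplus_\omega\mathcal V_\omega$ consists of functors $E_i:\mathcal V_\omega\to\mathcal V_{\omega+\alpha_i}$, left adjoints $F_i$, and dots and crossings giving actions of $\mathcal R_\gamma$ on $E_\gamma$. With $m=\langle\alpha_i^\vee,\omega\rangle$, certain standard maps
$$\begin{aligned}
F_iE_j&\to E_jF_i&&(i\neq j),\\
F_iE_i\oplus 1^{\oplus m}&\to E_iF_i&&(m\ge0),\\
F_iE_i&\to E_iF_i\oplus1^{\oplus -m}&&(m\le0)
\end{aligned}\tag{4}$$
must be invertible on $\mathcal V_\omega$. These maps are built from dots and crossings on the $E$'s and from the unit and counit of the single adjunction $(F_i,E_i)$. The algebra $\mathcal R_\gamma$ acts on $F_\gamma$ by adjunction.

This is Rouquier's definition [R1], with the roles of $E$ and $F$ interchanged. By [Br], it gives an action of the Khovanov–Lauda 2-category $\mathfrak U$, in which $E_i$ and $F_i$ are biadjoint. We need the following spanning theorem ([KL2, §3.2]; see [BE, §8] for general scalars).

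- **(KL)** The 2-endomorphisms of $E_\gamma1_\omega$ in $\mathfrak U$ are spanned by products of elements of $\mathcal R_\gamma$ with 2-endomorphisms of $1_\omega$. The same holds for $F_\gamma1_\omega$.

By [BK2], [R1, §3.2] and [KK], $i$-restriction and $i$-induction define a categorical action on $\bigoplus_n\text{mod-}H_n$. The module $S^\lambda$ has weight $\operatorname{wt}\lambda=\sum_l\Lambda_{Q_l}-\operatorname{cont}\lambda$. The integer $\langle\alpha_i^\vee,\operatorname{wt}\lambda\rangle$ is the number of addable $i$-nodes minus the number of removable ones.

The KLR action comes from the action of $\hat H_k$ on the last $k$ strands, by formulas independent of $\mathbf Q$. On each weight space, $\mathcal R_\gamma$ and $\hat H_k$ have the same image in the endomorphism algebra of the functor $E_\gamma$, and likewise for $F_\gamma$.

## 3. Branching for the Schur algebra

For $q\ne1$, the lifting of $E$ and $F$ and the branching rule below are due to Wada [Wa]. We give a uniform treatment, which also provides the explicit description of $E$ needed later.

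Let $\mu\sqcup1$ be $\mu$ with a part $1$ appended to its last component. For a row $r$ of $\mu$, let $l(r)$ be its component and let $\mu-r$ be obtained by shortening that row by one.

**Lemma 3.1.** *$FM^\mu\cong M^{\mu\sqcup1}$ and $EM^\mu\cong\bigoplus_r(M^{\mu-r})^{\oplus l(r)}$.*

*Proof.* The first claim holds because $m_{\mu\sqcup1}=m_\mu$ and $H_{n+1}$ is free over $H_n$.

Put $d_j=T_jT_{j+1}\cdots T_{n-1}$. By the Ariki–Koike basis theorem, the $d_jL_n^p$ with $1\le j\le n$ and $0\le p<\ell$ form a basis of $H_n$ as a right $H_{n-1}$-module.

Let row $r$ occupy positions $j',\dots,j$, and put $l=l(r)$. Write $x_\mu=yx'$, where $y=\sum_{t=j'}^jT_t\cdots T_{j-1}$ and $x'$ is the sum of the $T_w$ over the stabiliser of $j$ in $\mathfrak S_\mu$. Then $x'$ commutes with $L_j$ and $u_\mu$, and $x'd_j=d_jx_{\mu-r}$.

A product $\prod_{t\le b}(L_t-Q)$ commutes with $T_s$ for $s\ne b$. Hence $u_\mu d_j=\tilde d_ju_{\mu-r}$, where $\tilde d_j$ is obtained from $d_j$ as follows. For each $m>l$, with $b=b_m(\mu)$, insert $L_b-Q_m$ just before $T_b$, or at the end if $b=n$.

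For $0\le p<l$, the element $g_{r,p}=yL_j^p\tilde d_j$ therefore satisfies
$$g_{r,p}m_{\mu-r}=m_\mu L_j^pd_j\in M^\mu .$$
For a polynomial $f$ in the $L$'s, the difference $fT_s-T_s\,s_s(f)$ is a polynomial of degree at most $\deg f$. Here $s_s$ interchanges $L_s$ and $L_{s+1}$. Moving the $L$'s in $g_{r,p}$ to the right gives
$$g_{r,p}\in d_{j'}L_n^p\prod_{m>l}(L_n-Q_m)+\sum_{t>j',\ p'<\ell}d_tL_n^{p'}H_{n-1}.$$
For fixed $r$ the displayed polynomials are monic, of distinct degrees less than $\ell$. So the $g_{r,p}$ are right linearly independent over $H_{n-1}$, and the asserted direct sum embeds in $EM^\mu$.

The basis $\{m_{S\mathfrak t}\}$ and the symmetric function identity $\sum_{\rho\vdash m}|\mathrm{Std}(\rho)|s_\rho=s_{(1)}^m$ give
$$\dim M^\mu=n!\prod_r \frac{l(r)^{\mu_r}}{\mu_r!}.$$
Thus the two sides have equal dimension. ∎

The additive closure of the $M^\mu$ is therefore stable under all $E_i$ and $F_i$. It is equivalent to the category of projectives in $\mathcal C$. Extending right exactly gives a categorical action on $\mathcal C$, compatible with $\Omega$. The functors are biadjoint, hence exact.

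By adjunction, $(EX)(M)=X(FM)$. Explicitly:

- **(R)** $(EX)1_\mu=X1_{\mu\sqcup1}$, and $\mathcal S_{n-1}$ acts through the inclusion $H_{n-1}\subset H_n$. An element $h\in\hat H_k$ acts on $(E^kX)1_\mu$ as the Schur algebra element $m_\mu h^{[n-k]}$.

Here $h^{[a]}$ denotes $h$ with all indices increased by $a$.

**Lemma 3.2.** *The module $E_i\Delta(\lambda)$ has a filtration with one factor $\Delta(\lambda-A)$ for each removable $i$-node $A$. The module $F_i\Delta(\lambda)$ has a filtration with one factor $\Delta(\lambda+A)$ for each addable $i$-node $A$.*

*Proof.* The functor $E\Delta(\lambda)$ is a subfunctor of $\operatorname{Hom}(-,ES^\lambda)$. Its intersection with $\operatorname{Hom}(-,S_r)$ is spanned by the $m_S$, of types $\mu\sqcup 1$, whose last entry lies in $A_1,\dots,A_r$. The map (2) sends $m_S$ to $m_{S\downarrow}$ when that entry lies in $A_r$. So the successive quotients are the $\Delta(\lambda-A_r)$. Taking generalised eigenspaces of $L_n$ proves the first claim.

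By (R), $E_i$ commutes with the duality given by $*$, so the same rule holds for $\nabla$. The second claim follows by adjunction and (H1). ∎

The labels in each filtration are distinct and totally ordered. The filtration with the more dominant factors at the bottom is therefore preserved by every endomorphism. Since $\operatorname{End}\Delta(\mu)=\Bbbk$, the dot on $E\Delta(\lambda)$ or $F\Delta(\lambda)$ acts by a scalar on each factor. It follows that $B_k^+$ acts on $F^k\Delta(\lambda)$, and that $B_k^-$ acts on $E^k\Delta(\lambda)$ through (1).

The next lemma is a version of known faithfulness results; compare [R2, FS].

**Lemma 3.3.** *$\Omega$ is faithful on $\Delta$-filtered modules. Under* (S) *it is fully faithful on them.*

*Proof.* The right adjoint of $\Omega$ is $GN=\operatorname{Hom}(-,N)$, which is left exact. By induction on the length of a filtration, it suffices to show that the unit $\Delta(\lambda)\to GS^\lambda$ is injective, and bijective under (S). It is injective by definition. So assume (S). We must bound $\dim\operatorname{Hom}(M^\mu,S^\lambda)$ by the number of semistandard $\lambda$-tableaux of type $\mu$.

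For a word $w\in\{1,\dots,\ell\}^n$, let $V_w\subseteq S^\lambda$ be spanned by the $m_{\mathfrak t}$ in which each $j$ lies in component $w_j$. Over the subalgebra generated by the $T_j$, the module $S^\lambda$ is induced from $S^{\lambda^{(1)}}\boxtimes\dots\boxtimes S^{\lambda^{(\ell)}}$, and $\bigoplus V_w$ is its coset decomposition. Indeed, the generic seminormal form identifies the summand for the increasing word with this tensor product, and $m_{\mathfrak td}=m_{\mathfrak t}T_d$ for distinguished coset representatives $d$. In particular $V_wT_j\subseteq V_w+V_{ws_j}$, and $T_j$ maps $V_w$ isomorphically onto $V_{ws_j}$ if $w_j<w_{j+1}$.

Let $x$ be the image of $m_\mu$ under a homomorphism. Fix $l<\ell$ with $b=b_{l+1}(\mu)>0$. The element $m_\mu$ has the factor $\prod_{m>l}\prod_{j\le b}(L_j-Q_m)$, which is central in $H_b$. Hence
$$xH_b\prod_{m\le l}(L_1-Q_m)=0.$$
Let $U_j$ be the sum of the $V_w$ with $w_1,\dots,w_j\le l$. The space $U_1$ is $L_1$-stable, and the eigenvalues of $L_1$ on $S^\lambda/U_1$ are among the $Q_m$ with $m>l$. So $xH_b\subseteq U_1$ by (S).

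Suppose $xH_b\subseteq U_j$ with $j<b$, and let $y\in xH_b$. Then $T_j$ maps the part of $y$ with $w_{j+1}>l$ injectively into the span of the words with $w_j>l$. It maps the rest of $y$ into $U_j$. Since $yT_j\in U_j$, we get $y\in U_{j+1}$. By induction $x\in U_b$.

Thus $x$ is supported on words in which the positions belonging to $\mu^{(l)}$ carry letters $\le l$, for every $l$. Also $xT_j=qx$ for $s_j\in\mathfrak S_\mu$.

An $\mathfrak S_\mu$-orbit of words is specified by compositions $\pi^1,\dots,\pi^\ell$, where $\pi^m_r$ counts the letters $m$ in row $r$. By Mackey's theorem, this orbit contributes the tensor product of the level one spaces $\operatorname{Hom}(M^{\pi^m},S^{\lambda^{(m)}})$. Since $q\ne-1$, the semistandard homomorphism theorem [DJ, §8], in dual form, says that their dimensions are the Kostka numbers $K_{\lambda^{(m)}\pi^m}$. Summing the products of these numbers over the permitted orbits counts exactly the semistandard $\lambda$-tableaux of type $\mu$. ∎

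## 4. Row removal

Row removal goes back to James and Donkin; for higher levels see [FS, BS]. We need a version compatible with $E$.

Write $\rho_1$ for the length of the first row of the first component of $\rho$. Let $\mathcal C_{\le a}\subseteq\mathcal C$ be the Serre subcategory defined by $\rho_1\le a$. It is stable under $E$ by Lemma 3.2.

For $a\ge1$, let $\mu^+$ be $\mu$ with a row of length $a$ placed on top of its first component. Call an object of $\mathcal C_{\le a}$ **full** if it is filtered by modules $\Delta(\rho)$ with $\rho_1=a$.

**Proposition 4.1.** *Let $a\ge1$ and $\mathbf Q'=(Q_1\langle-1\rangle,Q_2,\dots,Q_\ell)$. There is an exact, essentially surjective functor $\mathsf R:\mathcal C_{\le a}(\mathbf Q)\to\mathcal C_{\le a}(\mathbf Q')$ with the following properties.*

1. *$\mathsf R\Delta(\rho^+)\cong\Delta(\rho)$ whenever $\rho_1\le a$.*
2. *$\mathsf RE=E\mathsf R$, compatibly with the action of $\hat H_k$ on $E^k$.*
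3. *If $X$ is full, then $\mathsf R:\operatorname{Ext}^p(X,Z)\to\operatorname{Ext}^p(\mathsf RX,\mathsf RZ)$ is bijective for all $Z$ and all $p\ge0$.*

*For $\ell\ge2$ there is also an equivalence $\mathcal C_{\le0}(\mathbf Q)\simeq\mathcal C(Q_2,\dots,Q_\ell)$ which sends $\Delta(\varnothing,\rho)$ to $\Delta(\rho)$ and has property 2.*

*Proof.* Let $n\geq a$. Let $\bar H$ and $\bar{\mathcal S}$ be the quotients of $H_n(\mathbf Q)$ and $\mathcal S_n(\mathbf Q)$ by the cell ideals of the shapes with $\rho_1>a$. Define $\bar H'$ and $\bar{\mathcal S}'$ similarly from $n-a$ and $\mathbf Q'$. Each $1_\mu\bar{\mathcal S}1_\nu$ embeds in $\bar H$, and (3) remains valid there.

Put $z=m_{((a),\varnothing,\dots,\varnothing)}$ and define a linear map
$$\iota:\hat H_{n-a}\to\bar H,\qquad h\mapsto z\,h^{[a]}.$$
Its kernel is a two-sided ideal, because $z$ commutes with every $h^{[a]}$.

We claim that $\iota$ factors through $\bar H'$. We must show that it kills the cyclotomic relation for $\mathbf Q'$ and each $m_\rho$ with $\rho_1>a$. The algebra $\bar H$ has a free $\mathcal Z$-form, so it suffices to check this on each $S^\lambda_K$ with $\lambda_1\le a$.

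The space $S_K^\lambda z$ lies in the span of the seminormal vectors with $1,\dots,a$ in the first row of the first component. This span is zero unless $\lambda=\nu^+$ for some $\nu$ with $\nu_1\le a$. In that case the seminormal formulas identify it, as an $\hat H_{n-a}$-module, with $S^\nu_K$ for the parameters $\mathbf Q'$. The listed elements kill that module. This proves the claim.

Since $m_{\mu^+}=z\,m_\mu^{[a]}$, we have $\iota(m_{\mathfrak{st}})=m_{\mathfrak s^+\mathfrak t^+}$. Here $\mathfrak s^+$ has first row $1,\dots,a$, followed by $\mathfrak s$ with its entries increased by $a$.

Consider a semistandard tableau of type $\mu^+$ whose shape has first row of length at most $a$. Its first row consists exactly of its $a$ smallest entries. So it equals $S^+$ for a unique semistandard $S$ of type $\mu$, and $\iota(m_{ST})=m_{S^+T^+}$. Hence $\iota$ maps $1_\mu\bar{\mathcal S}'1_\nu$ bijectively onto $1_{\mu^+}\bar{\mathcal S}1_{\nu^+}$. It is multiplicative by (3):
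$$\iota(x)\circ\iota(m_\nu h)=\iota(x)\circ(m_{\nu^+}h^{[a]})=\iota(x)h^{[a]}=\iota(xh).$$
We obtain an isomorphism $\bar{\mathcal S}'\cong\epsilon\bar{\mathcal S}\epsilon$, where $\epsilon=\sum_\mu1_{\mu^+}$, and it matches the cellular bases.

Define $\mathsf RX=X\epsilon$, and let $\mathsf R=0$ for $n<a$. Property 1 follows from the matching of bases. We have $L(\lambda)\epsilon\ne0$ exactly when $\lambda_1=a$, so (H3) gives property 3. Property 2 follows from (R), since $(\mu\sqcup1)^+=\mu^+\sqcup1$, the map $\iota$ commutes with the inclusions of Hecke algebras, and $\iota(m_\mu h^{[n-a-k]})=m_{\mu^+}h^{[n-k]}$.

For the last assertion, repeat the argument with $a=0$, $z=1$, $\mu^+=(\varnothing,\mu)$ and $\bar H'=H_n(Q_2,\dots,Q_\ell)$. Now $m_{\mu^+}=m_\mu$, and $\epsilon$ is the identity of $\bar{\mathcal S}$. ∎

## 5. A limit category and an exchange lemma

Fix $\lambda$ with $a=\lambda_1\ge1$, and let $u$ be the number of rows of length $a$ in $\lambda^{(1)}$. For $N\ge0$, let $\lambda[N]$ be obtained by replacing these $u$ rows with $N$ rows of length $a$. Put
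$$\mathbf Q[N]=(Q_1\langle N-u\rangle,Q_2,\dots,Q_\ell),\qquad \mathcal C^N=\mathcal C_{\le a}(\mathbf Q[N]).$$
Proposition 4.1 gives functors $\mathsf R:\mathcal C^{N+1}\to\mathcal C^N$ with $\mathsf R\Delta(\lambda[N+1])\cong\Delta(\lambda[N])$.

Let $c_N$ be the residue of the node $(1,a+1,1)$ for $\mathbf Q[N]$. Then $c_{N+1}=c_N\langle1\rangle\ne c_N$. The key observation is this:

> For each $i\in I$ there are arbitrarily large $N$ with $c_N\ne i$. For these $N$, the functor $F_i$ preserves $\mathcal C^N$.

The second sentence follows from Lemma 3.2 and exactness.

For any $N$, the functor $E_\gamma$ on $\mathcal C^N$ has a left adjoint $\bar F_\gamma$. Namely, $\bar F_\gamma X$ is the largest quotient of $F_\gamma X$ lying in $\mathcal C^N$. By (H2), $\bar F_\gamma$ preserves full objects. So for full $X\in\mathcal C^{N+1}$ and any $Z\in\mathcal C^{N+1}$, Proposition 4.1 gives
$$\operatorname{Hom}(\mathsf R\bar F_\gamma X,\mathsf RZ)\cong\operatorname{Hom}(\bar F_\gamma X,Z)\cong\operatorname{Hom}(X,E_\gamma Z)\cong\operatorname{Hom}(\mathsf RX,E_\gamma\mathsf RZ).$$
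Since $\mathsf R$ is essentially surjective, $\mathsf R$ applied to the unit at $X$ is again a universal arrow. Thus there is a unique isomorphism
$$\mathsf R\bar F_\gamma X\cong\bar F_\gamma\mathsf RX\qquad(X\text{ full})\tag{5}$$
compatible with the units. It is $\mathcal R_\gamma$-equivariant, because the action on a left adjoint is determined by the unit and the action on $E_\gamma$.

We now pass to a limit, in the spirit of the stable modules of [BLW]. An object of the category $\mathcal D$ is a sequence of full objects $X_N\in\mathcal C^N$, defined for $N\gg0$, together with isomorphisms $\mathsf RX_{N+1}\cong X_N$. Morphisms are compatible sequences, identified when they agree for large $N$.

By Proposition 4.1, $\operatorname{Hom}_{\mathcal D}(X,Y)=\operatorname{Hom}(X_N,Y_N)$ for all large $N$. The groups $\operatorname{Ext}^p(X_N,Y_N)$ are also independent of large $N$, and we denote them by $\operatorname{Ext}^p(X,Y)$.

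**Proposition 5.1.** *The formulas $(E_iX)_N=E_iX_N$ and $(F_iX)_N=\bar F_iX_N$ define a categorical action on $\mathcal D$. Moreover,*
$$\operatorname{Ext}^p(E_iX,Y)\cong\operatorname{Ext}^p(X,F_iY),\qquad\operatorname{Ext}^p(F_iX,Y)\cong\operatorname{Ext}^p(X,E_iY).\tag{6}$$

*Proof.* If $X_N$ and $X_{N+1}$ are full, then every standard factor of $X_{N+1}$ begins with two rows of length $a$. So $E_iX_{N+1}$ is full. By Proposition 4.1, the $E_i$, with their dots and crossings, act termwise on $\mathcal D$.

By (5), $F_iX$ is an object of $\mathcal D$, and the termwise units form a morphism $X\to E_iF_iX$. This morphism induces bijections $\operatorname{Hom}(F_iX,Y)\cong\operatorname{Hom}(X,E_iY)$, as one sees at any large $N$. Hence $F_i$ is left adjoint to $E_i$, with unit and counit computed termwise for large $N$.

Next we define weights. Decompose objects according to the content of their terms. If $X_N$ has content $\delta_N$, then $\delta=\delta_N-\operatorname{cont}\lambda[N]$ is independent of $N$. Set
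$$\operatorname{wt}X=\operatorname{wt}\lambda-\Lambda_{c_u}-\delta .$$
Then $E_i$ raises weights by $\alpha_i$. For $N\ge1$, the addable and removable nodes of $\lambda[N]$ other than $(1,a+1,1)$ have residues independent of $N$. Therefore
$$\langle\alpha_i^\vee,\operatorname{wt}X\rangle=\langle\alpha_i^\vee,\operatorname{wt}X_N-\Lambda_{c_N}\rangle.\tag{7}$$

It remains to invert the maps (4) at an object $X$. A morphism of $\mathcal D$ is invertible if its component at one sufficiently large $N$ is invertible. Given $i$, choose such an $N$ with $c_N\ne i$. On $\mathcal C^N$ we then have $\bar F_i=F_i$, with the same unit and counit. By (7), the integer $m$ in (4) is the same for $X$ and $X_N$. So the $N$-th component of each map (4) is the corresponding map for $\mathcal C(\mathbf Q[N])$, which is invertible.

The same choice of $N$ proves (6), by (H2) and the biadjointness of the exact functors $E_i,F_i$ on $\mathcal C(\mathbf Q[N])$. ∎

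Now let $\mathcal V$ be either $\mathcal D$ or one of the categories $\mathcal C(\mathbf Q)$. Let $X\in\mathcal V_\omega$ satisfy $\operatorname{End}X=\Bbbk$, and fix $\beta$. Consider the following property.

> **(E)** For all $0\le\gamma\le\beta$, the map $\mathcal R_\gamma\to\operatorname{End}(E_\gamma X)$ is surjective and $\operatorname{Ext}^{>0}(E_\gamma X,E_\gamma X)=0$.

Define **(F)** in the same way with $F_\gamma$.

**Lemma 5.2.** *Properties* (E) *and* (F) *are equivalent.*

*Proof.* Call a word $\theta$ in the $E_i$ and $F_i$ *balanced* if its $E$-indices and its $F$-indices have the same content $\gamma$, with $\gamma\le\beta$. Call $\theta$ *good* if $\operatorname{Ext}^{>0}(X,\theta X)=0$ and the evaluation map
$$\operatorname{Hom}_{\mathfrak U}(1_\omega,\theta1_\omega)\to\operatorname{Hom}(X,\theta X)$$
is surjective. Goodness passes to direct sums and direct summands of 1-morphisms.

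Take $\theta=F_{i_1}\cdots F_{i_k}E_{j_k}\cdots E_{j_1}$, and write $E_{\mathbf i}=E_{i_k}\cdots E_{i_1}$. Adjunction in $\mathfrak U$ identifies the evaluation map with
$$\operatorname{Hom}_{\mathfrak U}(E_{\mathbf i}1_\omega,E_{\mathbf j}1_\omega)\to\operatorname{Hom}(E_{\mathbf i}X,E_{\mathbf j}X).$$
The 2-endomorphisms of $1_\omega$ act on $X$ by scalars. So by (KL), the image of this map is the image of the KLR algebra. Together with (6), this shows that (E) holds exactly when all balanced words with every $E$ to the right of every $F$ are good.

By (4), $E_jF_i$ is always a direct summand of $F_iE_j$ plus copies of the identity, the latter occurring only if $i=j$. Repeating this, every balanced word is a summand of a direct sum of balanced words of the preceding form. Hence (E) holds exactly when all balanced words are good.

The same argument, with the letters moved in the opposite direction, applies to (F). ∎

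## 6. The induction

**Proposition 6.1.** *If $\beta$ is $\lambda$-small, then $\Delta(\lambda)\in\mathcal C(\mathbf Q)$ satisfies* (E) *and* (F).

*Proof.* By Lemma 5.2 it suffices to prove (E). Keep $I$ and $\beta$ fixed, and induct on $|\lambda|+\ell$, allowing all $\mathbf Q\in I^\ell$. If $\lambda$ is empty, (E) is trivial. If $\lambda$ is nonempty but $\lambda^{(1)}$ is empty, use the last assertion of Proposition 4.1, (H2) and induction.

Otherwise use the notation of §5. The top removable node is $A=(u,a,1)$, with $v_A=u$ and $h_A=a-\lambda[0]_1$. The other removable nodes of $\lambda$ correspond to the removable nodes of $\lambda[0]$, with the same residues and edge lengths. So $\beta$ is $\lambda[0]$-small. By induction, $\Delta(\lambda[0])$ satisfies (F) in $\mathcal C(\mathbf Q[0])$.

*Step 1: the object $X=(\Delta(\lambda[N]))_N$ of $\mathcal D$ satisfies* (F).

Let $\gamma\le\beta$, and suppose that $F_\gamma\Delta(\lambda[0])$ has a factor $\Delta(\rho)$ with $\rho_1>a$. Then $\rho/\lambda[0]$ contains the nodes of the first row in columns $\lambda[0]_1+1,\dots,a+1$. These nodes have content $\eta_A$, which contradicts $\beta\not\ge\eta_A$. Hence
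$$F_\gamma\Delta(\lambda[0])=\bar F_\gamma\Delta(\lambda[0]).$$
The objects $\bar F_\gamma\Delta(\lambda[N])$ are full for $N\ge1$. By (5), Proposition 4.1 and (H2),
$$\operatorname{Ext}^*(F_\gamma X,F_\gamma X)\cong\operatorname{Ext}^*\big(F_\gamma\Delta(\lambda[0]),F_\gamma\Delta(\lambda[0])\big),$$
compatibly with $\mathcal R_\gamma$. This proves Step 1.

*Step 2: $X$ satisfies* (E). This is Lemma 5.2, applied in $\mathcal D$.

*Step 3: $\Delta(\lambda)$ satisfies* (E).

Let $N>u$ and $\gamma\le\beta$. Suppose that $E_\gamma\Delta(\lambda[N])$ has a factor $\Delta(\rho)$ with $\rho_1<a$. Then $\lambda[N]/\rho$ contains the whole of column $a$ of the first component. The lowest $u+1$ nodes of that column have content $\zeta_A$, which contradicts $\beta\not\ge\zeta_A$.

So $E_\gamma\Delta(\lambda[N])$ is full for every $N>u$. Apply Proposition 4.1 repeatedly, down to $\lambda[u]=\lambda$. With (H2) this gives
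$$\operatorname{Ext}^*(E_\gamma X,E_\gamma X)\cong\operatorname{Ext}^*\big(E_\gamma\Delta(\lambda),E_\gamma\Delta(\lambda)\big),$$
compatibly with $\mathcal R_\gamma$. Step 2 now finishes the proof. ∎

## 7. Proofs of the main results

**Lemma 7.1.** *Let $\beta$ be $\lambda$-small. Then $\sigma\mapsto\lambda-\sigma$ is a bijection from the multipartitions of content $\beta$ for $B_k^-$ to the $\mu\subseteq\lambda$ with $\operatorname{cont}(\lambda/\mu)=\beta$. Standard $\sigma$-tableaux correspond to the ways of removing $\lambda/\mu$ one node at a time, and residue sequences are preserved. The analogous statements hold for $\lambda+\sigma$.*

*Proof.* Attach to a removable node $A=(r,c,l)$ the rectangle with $v_A$ rows and $h_A$ columns whose lower right node is $A$. These rectangles occupy disjoint sets of rows and of columns.

Since $\beta\not\ge\zeta_A$ and $\beta\not\ge\eta_A$, the component $\sigma^A$ has at most $v_A$ columns and at most $h_A$ rows. Its reflected copy therefore fits in this rectangle, so $\lambda-\sigma$ is a multipartition. The reflection preserves residues and reverses the partial order on nodes.

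Conversely, suppose $\lambda/\mu$ contains a node outside all the rectangles. That node lies to the left of the rectangle of some $A=(r,c,l)$. Then $\lambda/\mu$ contains $(r,c-h_A,l),\dots,(r,c,l)$. These nodes have content $\eta_A$, which is impossible.

For an addable node $(r,c,l)$, use the rectangle formed by the rows of $\lambda^{(l)}$ of length $c-1$ and the columns $c,\dots,\lambda^{(l)}_{r-1}$, where $\lambda_0^{(l)}=\infty$. A row or column that starts at $(r,c,l)$ and leaves this rectangle has content at least some $\eta_A$ or $\zeta_A$. Any $\mu/\lambda$ with a node outside all these rectangles contains such a row. The argument now proceeds as before, with translation in place of reflection. ∎

**Proof of Theorem B.** By Proposition 6.1, $\mathcal R_\beta$ surjects onto $\operatorname{End}(E_\beta\Delta(\lambda))$, and the higher self-extensions vanish. Hence $\hat H_k$ surjects too. By the remark after Lemma 3.2, its action through (1) factors through $B^-_\beta$.

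By (H1), Lemma 3.2 and Lemma 7.1,
$$\dim\operatorname{End}(E_\beta\Delta(\lambda))=\sum_\mu\big(E_\beta\Delta(\lambda):\Delta(\mu)\big)^2=\sum_{\operatorname{cont}\sigma=\beta}|\mathrm{Std}(\sigma)|^2=\dim B_\beta^- .$$
So the surjection is an isomorphism. The proof for $F_\beta$ is the same. Part 2 follows from Lemma 3.3. ∎

**Proof of Theorem A.** Suppose that all $h_A,v_A\ge k$. Over a field, every $\beta$ of height $k$ is then $\lambda$-small, and different $E_\beta S^\lambda$ lie in different blocks. Summing Theorem B over $\beta$ proves faithfulness over any field, and proves part 2 over any field satisfying (S).

Now work over $R$. The map $B^-_k\to\operatorname{End}_R(S^\lambda)$ is a map of finite free modules which is injective modulo every maximal ideal. It is therefore injective with projective cokernel. Under (S), every $H_{n-k}$-endomorphism lies in its image after extending scalars to $\operatorname{Frac}R$. The cokernel is torsion-free, so that endomorphism already lies in the image over $R$.

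Conversely, suppose that the action is faithful over $R$. Then some maximal minor of the map above is nonzero. That minor is nonzero over $\mathcal Z$, so the action is faithful over $K$. Every simple $B_k^-$-module over $K$ is thus a composition factor of $S_K^\lambda$.

Take the one-dimensional module given by a column of length $k$ in the component indexed by $A=(r,c,l)$. Generic residues determine components and diagonals. So some standard $\lambda$-tableau has $n-j$ on diagonal $c-r-j$ of component $l$, for $0\le j<k$. These entries must run leftwards from $A$ along row $r$. After $h_A$ of them are removed, the next diagonal has no removable node. Hence $k\le h_A$. A row of length $k$ gives $k\le v_A$ in the same way. ∎

**Proof of Corollary C.** Put $X=E_\beta\Delta(\lambda)$ and $B=B_\beta^-$. The algebra $B$ is split, being cellular. Choose a primitive idempotent $f_D$ for each simple module $D$. Then $X\cong\bigoplus_D(Xf_D)^{\oplus\dim D}$, and each $Xf_D$ is $\Delta$-filtered by (H1). So $Y_D=\Omega(Xf_D)$ has a Specht filtration with the same multiplicities.

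To compute them, let $W=\operatorname{Hom}(X,\nabla(\lambda-\sigma))^*$. This is a right $B$-module, and
$$\dim Wf=(Xf:\Delta(\lambda-\sigma))$$
for every idempotent $f\in B$. Take $f$ to be the idempotent of a residue sequence. Lemmas 3.2 and 7.1 then show that $W$ and $S^\sigma$ have the same formal character. The characters of the simple modules are linearly independent [KL1, Theorem 3.17]. Hence $\dim Wf_D=[W:D]=[S^\sigma:D]$.

Under (S), $B$ is the full endomorphism algebra of $E_\beta S^\lambda$. Non-conjugate primitive idempotents therefore give non-isomorphic indecomposable summands. The proof for $F_\beta$ is the same. ∎

**Proof of Corollary D.** The element $k\alpha_i$ is $\lambda$-small. By the KLR presentation, $B^-_{k\alpha_i}$ is the cyclotomic nil-Hecke algebra of rank $k$ and level $m$. This is the algebra of $k!\times k!$ matrices over the local ring $H^*(\mathrm{Gr}(k,m);\Bbbk)$ [La, §5]. The divided power $E_i^{(k)}$ is the summand of $E_i^k$ cut out by a rank one idempotent. Now apply Theorem B. The proof for $F_i^{(k)}$ is the same. ∎

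### The hypotheses

None of the three hypotheses can simply be dropped.

- **Invertibility.** Over a field, if $\ell=1$ and $1+(q-1)Q_1=0$, then every $L_j$ is a scalar. So $B_1^-$ does not act faithfully on $S^{(2,1)}$.
- **Condition (S).** In characteristic $2$, the restriction of $S^{(6,1,1,1)}$ to $\mathfrak S_8$ lies in one block and is decomposable [EM1]. The statement for Weyl modules holds in this case too.
- **Smallness.** In characteristic $3$, take $\lambda=(2,1)$ and $k=2$. The commutant of $\mathfrak S_1$ is a full matrix algebra. Since $S^{(2,1)}$ is reducible, $\hat H_2$ does not surject onto it.

The endomorphism algebra for $\beta$ that is not $\lambda$-small is not determined here.
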